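\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{A closing lemma for contact Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
\[H(x,u,Du)=0\]
on a closed manifold of any dimension, where $H$ is Tonelli in the momentum and need not be monotone in $u$. We prove that every ergodic Mather measure is a limit of closed orbits calibrated by subsolutions of $H+V=0$, with $V(x)\to0$ in $C^2$. Consequently, for a generic equation, hyperbolic closed orbits are dense in the Mather set. For the model with a sign-changing discount, they determine the rate of convergence to the maximal solution. We also deduce that a $C^2$-small change of a Lorentzian metric puts a closed null geodesic on any compactly generated Cauchy horizon.
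\end{abstract}

\tableofcontents

\section{Introduction and main results}

Aubry-Mather theory and weak KAM theory have been extended to contact Hamiltonian systems, first for Hamiltonians increasing in the unknown \cite{MS,WWY}, and then without monotonicity. The basic non-monotone model has a discount factor that changes sign. Jin-Yan-Zhao \cite{JYZ} found its critical value, and Ni-Wang \cite{NW} identified its extremal solutions and their role in the large time behavior. Later work showed that the stability of a solution, and the rate at which it attracts, are governed by its Mather measures \cite{RWY,JYZ2}. This leaves the question of what these measures look like for a typical equation. For classical Hamiltonians this is Ma\~n\'e's problem \cite{M2}. Here we treat it for contact Hamiltonians, in the $C^2$ topology.

Let $M$ be a closed connected Riemannian manifold. We are concerned with
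\begin{equation}\tag{E}\label{E}
H(x,u,Du)=0,\quad x\in M,
\end{equation}
where $H:T^*M\times\R\to\R$ satisfies
\begin{itemize}
\item[\textbf{(C2):}] $H$ is of class $C^2$;
\item[\textbf{(CON):}] $H_{pp}$ is positive definite;
\item[\textbf{(SL):}] $H$ is superlinear in $p$;
\item[\textbf{(LIP):}] $H_u$ is bounded.
\end{itemize}
A subsolution is a Lipschitz function $w$ with $H(j^1w)\le0$ a.e., where $j^1w=(x,w,Dw)$. Solutions are viscosity solutions, and $T^\pm_t$ are the Lax-Oleinik semigroups, as in \cite{NW}. An orbit is a solution $z=(x,u,p)$ of
\[\dot x=H_p,\qquad \dot u=\langle p,H_p\rangle-H,\qquad \dot p=-H_x-H_up.\]
A \emph{closed orbit} $\Gamma$ is a periodic orbit or an equilibrium, and $\mu_\Gamma$ is its invariant probability measure.

\begin{definition}
An orbit is calibrated by a subsolution $w$ if $u(t)=w(x(t))$ along it. Let $\mathcal I_w$ be the union of the complete orbits calibrated by $w$. The Mather measures of $w$ are the invariant probability measures on $\mathcal I_w$. They form a set $\mathfrak M_w$, and the closure of the union of their supports is the Mather set $\mathcal M_w$. The Mather set $\mathcal M$ of \eqref{E} is the closure of the union of all $\mathcal M_w$.
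\end{definition}

For a solution, these are the Mather measures of \cite{RWY,JYZ2}. We write $\Gamma_k\to\mu$ if $\mu_{\Gamma_k}\to\mu$ weakly and $\Gamma_k\to\supp\mu$ in the Hausdorff distance. The main result is

\begin{theorem}\label{T1}
Let $u$ be a subsolution of \eqref{E}, and let $\mu\in\mathfrak M_u$ be ergodic. Then there are potentials $V_k\to0$ in $C^2(M)$, subsolutions $w_k$ of $H+V_k=0$ converging uniformly to $u$, and closed orbits $\Gamma_k$ of $H+V_k$, calibrated by $w_k$, such that $\Gamma_k\to\mu$.
\end{theorem}

This is an analogue of the closing lemmas of Pugh \cite{P} and Ma\~n\'e \cite{M1}. There are two additional constraints: only a potential may be added, and the closed orbit must be calibrated, which is a global minimizing property. No smoothness of $u$ and no hyperbolicity is assumed. From Theorem \ref{T1} we obtain a general density theorem.

\begin{theorem}\label{T2}
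Let $H$ be of class $C^3$. For $(V,a)$ in a residual subset of $C^2(M)\times\R$, the Hamiltonian $H+V(x)+au$ has the following properties.
\begin{itemize}
\item[(1)] For every subsolution $w$ and every ergodic $\mu\in\mathfrak M_w$, there are subsolutions $w_k\to w$ of the same equation and hyperbolic closed orbits $\Gamma_k\to\mu$ calibrated by $w_k$. In particular, hyperbolic calibrated closed orbits are dense in $\mathcal M$.
\item[(2)] If $w$ is a solution which attracts a neighborhood of itself in $C(M)$ under $T_t^-$, one can take $w_k=w$.
\end{itemize}
If $H_u$ never vanishes, the same holds with $a=0$ for a residual set of $V$.
\end{theorem}

\begin{remark}
For $H$ independent of $u$, Ma\~n\'e conjectured that the minimizing measure is generically carried by one closed orbit. Figalli-Rifford \cite{FR} closed Aubry sets by $C^2$-small potentials under regularity assumptions on a critical subsolution. Surfaces are treated in \cite{CFR,Con}. The recent preprints \cite{A1,A2} obtain $C^2$-generic periodicity for Tonelli systems and for twist maps, and we claim no novelty in the classical case. There, Mather measures minimize the average action, and a small potential can single out one of them. This mechanism is lost when $H$ depends on $u$, as Example \ref{ex} shows. To our knowledge, Theorems \ref{T1} and \ref{T2} are new even for the discounted equation $\lambda u+h(x,Du)=0$ with constant $\lambda>0$.
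\end{remark}

We now turn to the model of \cite{JYZ,NW}:
\begin{equation}\tag{E$_V$}\label{EV}
h(x,Du)+\lambda(x)u+V(x)=c,
\end{equation}
where $h$ is a $C^3$ Tonelli Hamiltonian, $\lambda\in C^3(M)$ changes sign, and $c$ is fixed. Let $\mathcal U\subset C^2(M)$ be the open set of those $V$ for which $c$ exceeds the critical value, that is, \eqref{EV} has a smooth strict subsolution. For $V\in\mathcal U$, it is proved in \cite[Theorems 1 and 3, Section 5.3]{NW} that there are a maximal solution $u_{\max}$ and a minimal forward weak KAM solution $u^+_{\min}<u_{\max}$, and that $T_t^-\varphi\to u_{\max}$ whenever $\varphi>u^+_{\min}$.

\begin{theorem}\label{T3}
For $V$ in a residual subset of $\mathcal U$, the following hold.
\begin{itemize}
\item[(1)] For $w=u_{\max}$ and for $w=u^+_{\min}$, the hyperbolic closed orbits calibrated by $w$ are dense in $\mathcal M_w$.
\item[(2)] If $\varphi\in C(M)$ and $u^+_{\min}<\varphi<u_{\max}$, then
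\[\lim_{t\to+\infty}\frac1t\log\|T_t^-\varphi-u_{\max}\|_\infty=-\inf_\Gamma\int\lambda\,d\mu_\Gamma,\]
where $\Gamma$ runs over the hyperbolic closed orbits calibrated by $u_{\max}$.
\end{itemize}
\end{theorem}

In contrast with the classical case, finitely many closed orbits do not suffice.

\begin{example}\label{ex}
Let $X$ be a smooth transitive Anosov vector field on $M$. Take $h=\frac12|p|^2+\langle p,X\rangle$, $c=0$ and $\lambda=\lambda_*+Xf$, where $\lambda_*$ is a large constant and $f\in C^\infty(M)$ is chosen so that $\lambda$ changes sign. Then every $C^2$-small $V$ belongs to $\mathcal U$, and $\mathcal M_{u_{\max}}$ is a graph over all of $M$ carrying a transitive Anosov flow.
\end{example}

The last application is to Lorentzian geometry, where the eikonal equation of a horizon is a contact equation with no monotonicity. Hawking \cite{Haw} asserted that a compactly generated Cauchy horizon in general contains closed null geodesics. Chru\'sciel-Isenberg \cite{CI} showed that every nonsingular flow on a closed three-manifold occurs as a flow of generators, and that \emph{attracting} closed generators can be robustly absent. We prove that closed generators occur densely in the $C^2$ topology. A partial Cauchy surface means a smooth spacelike acausal hypersurface without boundary, closed as a subset. No field equations are imposed, and the horizon need not be smooth.

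\begin{theorem}\label{T4}
Let $S$ be a partial Cauchy surface of a smooth spacetime with metric $\mathbf g$. Assume that some generator of its future Cauchy horizon stays in a compact set in the past. Then $\mathbf g$ is a $C^2$ limit of smooth metrics, equal to $\mathbf g$ outside a fixed compact subset of $I^+(S)$, for which the future Cauchy horizon of $S$ contains a closed null geodesic.
\end{theorem}

None of these results is obtained in a topology finer than $C^2$.

The main obstacle to Theorem \ref{T1} is that calibrated orbits lie only on a Lipschitz graph. Passing between two of them at distance $\delta$ may cost an action of order $\delta^2$, which a $C^2$-small potential cannot repay. The key step, Proposition \ref{sel}, finds a time and a scale at which this cost is $o(\delta^2)$ for all the relevant returns of an orbit. It rests on a monotonicity formula for Gaussian conditional covariances. The returns then lie close to the graph of one classical solution, on which the orbit can be closed.

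Section \ref{pre} collects preliminaries. Section \ref{blow} describes the blow-up of \eqref{E} along a calibrated orbit, and Section \ref{ret} selects the returns. Theorem \ref{T1} is proved in Section \ref{pf1}. Theorems \ref{T2} and \ref{T3} and Example \ref{ex} are treated in Section \ref{gen}, and Theorem \ref{T4} in Section \ref{hor}. Some elementary proofs are deferred to Appendix \ref{app}.

\section{Preliminaries}\label{pre}

Let $L$ be the Lagrangian of $H$. A subsolution $w$ is dominated by $L$ and satisfies $T_t^+w\le w\le T_t^-w$; see \cite[Proposition 2.5]{NW}. The Gronwall inequality gives two consequences. First, if $\gamma$ is a $C^1$ curve and $\dot\tau=L(\gamma,\tau,\dot\gamma)$, then for $s<t$
\begin{equation}\label{comp}
w(\gamma(s))\le\tau(s)\quad\Longrightarrow\quad w(\gamma(t))\le\tau(t),
\end{equation}
and likewise with strict inequalities. Every orbit provides such a pair $(\gamma,\tau)$. Second, testing the semigroups on calibrated orbits, we get
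\begin{equation}\label{fix}
T_t^\pm w=w\quad\text{on the projection of }\mathcal I_w.
\end{equation}
The next three lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{quad}
Let $z:[-1,1]\to T^*M\times\R$ be an orbit in a compact set $\mathcal K$, calibrated by a subsolution $w$ defined near its projection. Then for small $\xi\in T_{x(0)}M$,
\[|w(\exp_{x(0)}\xi)-u(0)-\langle p(0),\xi\rangle|\le C|\xi|^2.\]
Here $C$ depends only on $\mathcal K$ and on local $C^2$ bounds for $L$. The admissible size of $\xi$ depends in addition on the width of the domain of $w$.
\end{lemma}

Thus $p=Dw(x)$ and $H=0$ on $\mathcal I_w$, and $\mathcal I_w$ is compact. By Fathi's criterion for a Lipschitz derivative \cite{Fat}, $\mathcal I_w$ is a Lipschitz graph over its projection. In particular, $\dot x$ vanishes on $\mathcal I_w$ only at equilibria.

\begin{lemma}\label{glue}
Let $w_0$ be a subsolution, and let $w_1$ and $\varphi$ be of class $C^1$, with $0\le\varphi\le1$. Put $g=w_0-w_1$, $X=H_p(j^1w_1)$ and $w=w_1+(1-\varphi^2)g$. Then a.e.
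\[H(j^1w)\le\varphi^2H(j^1w_1)+2|g|\,|X\varphi|+Cg^2(1+|D\varphi|^2),\]
where $C$ depends only on $H$ and on bounds for $j^1w_0$, $j^1w_1$ and $gD\varphi$.
\end{lemma}

\begin{lemma}\label{whit}
Let $\Gamma$ be a closed orbit which projects to a point or to an embedded curve, and let $d_\Gamma$ be the distance to this projection.
\begin{itemize}
\item[(1)] There is $\Delta_\Gamma\ge d_\Gamma^2$, equal to $d_\Gamma^2$ near the projection, with $\|\Delta_\Gamma\|_{C^2}\le C(M)$.
\item[(2)] If $w$ calibrates $\Gamma$, there is $W_\Gamma$ with $|w-W_\Gamma|\le Cd_\Gamma^2$ and $\|W_\Gamma\|_{C^2}\le C$. Here $C$ depends only on $\|w\|_{W^{1,\infty}}$ and on the constants in Lemma \ref{quad}.
\end{itemize}
Both functions are $C^2$, and they are smooth if $\Gamma$ is smooth.
\end{lemma}

\section{Some estimates along a calibrated orbit}\label{blow}

Fix a subsolution $u$, a compact invariant set $\mathcal K\subset\mathcal I_u$, and an orbit $z_0=(x_0,u_0,p_0)$ in $\mathcal K$ which is not closed. Then $x_0$ is an injective immersion. Let $d=\dim M-1$. Until the end of Section \ref{pf1}, $C$ denotes constants depending only on $M$, $H$, $u$ and $\mathcal K$. It is essential that they do not depend on the time interval considered.

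\subsection{The model equation}\label{model}

Choose a $C^2$ family of linear isometric embeddings $\iota(t):\R^d\to T_{x_0(t)}M$ whose images make an angle at least $\pi/4$ with $\dot x_0(t)$. Set
\[\Psi(t,y)=\exp_{x_0(t)}\iota(t)y,\qquad\omega(t)=\exp\Big(-\int_0^tH_u(z_0(s))\,ds\Big).\]
Near each compact arc of $x_0$, the map $\Psi$ is a $C^2$ chart, and $\Psi$ and $\partial_t\Psi$ are smooth in $y$. Given $C^1$ matrices $Y(t)$ and $P(t)$, invertible and symmetric respectively, we rescale a point $x$, a function $w$ and a potential $V$ by
\begin{equation}\label{resc}
\begin{gathered}
x=\Psi(t,\delta Yy),\qquad V=\delta^2\omega\,v(t,y),\\
w=u_0+\delta\langle p_0,\iota Yy\rangle+\delta^2\omega\big(q(t,y)+\tfrac12PYy\cdot Yy\big).
\end{gathered}
\end{equation}
Then $H(j^1w)+V=\delta^2\omega\,[F_\delta(t,y,q,q_t,q_y)+v]$ for a function $F_\delta$.

Take first $Y=I$ and $P=0$. In the Taylor expansion of $H$, the terms of order $1$ and $\delta$ vanish because $z_0$ is an orbit in $\{H=0\}$. The term containing $q$ cancels because $\dot\omega=-H_u\omega$. Hence $F_\delta\to q_t+\mathsf h(t,y,q_y)$ as $\delta\to0$, where $\mathsf h(t,\cdot,\cdot)$ is a quadratic form, continuous in $t$ and positive definite in $q_y$. The convergence is locally uniform, together with the derivatives of order at most two in the variables other than $t$.

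The function $\frac12P(t)y\cdot y$ solves $q_t+\mathsf h=0$ exactly when $P$ solves a Riccati equation. For such a $P$, let $Y$ be a fundamental matrix of $\dot y=\mathsf h_p(t,y,Py)$. With this choice in \eqref{resc},
\begin{equation}\label{lim}
F_\delta\longrightarrow q_t+\tfrac12B(t)q_y\cdot q_y,\qquad B=Y^{-1}\mathsf h_{pp}Y^{-T}.
\end{equation}
We call this a \emph{model}. In the rescaled variables $(y,q,p)$, with $t$ as parameter, the orbits in $\{H+V=0\}$ near $z_0$ are the characteristics of $F_\delta+v=0$. Their equations converge, in $C^1$ with respect to $(y,q,p)$, to
\begin{equation}\label{char}
\dot y=Bp,\qquad\dot q=\tfrac12Bp\cdot p-v,\qquad\dot p=-v_y.
\end{equation}

Let $|y|_t$ be $\omega(t)^{-1/2}$ times the norm of $\iota(t)Y(t)y$ in $T_{x_0(t)}M/\R\dot x_0(t)$. We use the same symbol for the induced norms of covectors and bilinear forms. Let $u^\delta(t,y)$ be the rescaling of $u$.

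A \emph{passage} is a family of orbit segments in $\mathcal K$, indexed by a sequence $\delta\to0$, whose rescaled position $y$ is bounded at some time. By Lemma \ref{quad} and the Lipschitz graph property, its rescaled jet $(y,q,p)$ is then bounded on each compact time interval.

\begin{lemma}\label{unif}
The Riccati equation has a solution on $\R$. Moreover, the model of any Riccati solution satisfies the following, at times at distance at least $2$ from the ends of its interval of definition:
\begin{equation}\label{U1}
|y|_t\le e^{C|t-s|}|y|_s,\qquad C^{-1}|p|_t^2\le B(t)p\cdot p\le C|p|_t^2.
\end{equation}
For each passage, bounded $y'$ and small $\delta$,
\begin{equation}\label{U2}
|u^\delta(t,y(t)+y')-q(t)-p(t)\cdot y'|\le C|y'|_t^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be a Riccati solution. Near each compact arc on which it is defined, the method of characteristics gives a $C^2$ solution $W$ of \eqref{E}, calibrating $z_0$, with
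\[W(\Psi(t,y))=u_0+\langle p_0,\iota y\rangle+\tfrac12\omega Py\cdot y+o(|y|^2).\]
Lemma \ref{quad}, applied to $W$, gives $|D^2W|\le C$ along $x_0$. Thus $|\omega P|\le C$, and \eqref{U2} follows from Lemma \ref{quad} applied to $u$. The derivative of the vector field $H_p(j^1W)$ is bounded by $C$ along $x_0$, and $\iota Y$ represents its linearized flow modulo $\dot x_0$. This gives the first estimate in \eqref{U1}. The second holds because $\mathsf h_{pp}/\omega$ is the restriction of $H_{pp}$ to the annihilator of $\dot x_0$.

For existence, prescribe $W$ on the slice $t=-N$, with $P(-N)$ so large that $W\ge u$ there. By \eqref{comp}, $W\ge u$ near $x_0$ as long as $P$ exists, so $\omega P\ge-C$. In forward time, a Riccati solution can blow up only towards $-\infty$. Hence $P$ exists for all $t\ge-N$. The bound $|\omega P|\le C$ allows us to pass to a limit as $N\to\infty$.
\end{proof}

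We record two further properties of a model.

\emph{Symmetries.} Let $(y_1,q_1,p_1)$ solve \eqref{char} with $v=0$. Replacing $y$ by $y-y_1$ and $q$ by $q-q_1-p_1\cdot(y-y_1)$ preserves \eqref{lim}--\eqref{U2} and sends this solution to zero. We may also shift $t$, and replace $\delta$ by a fixed multiple of it.

\emph{Potentials.} Let $v$ have compact support, with $v$, $v_y$ and $v_{yy}$ continuous. By mollification, we approximate these three functions uniformly, with an arbitrarily small change of support, so that $\omega v$ becomes smooth in the initial variables $Y=I$. We call this \emph{smoothing}. Then $V(\Psi(t,y))=\delta^2\hat v(t,y/\delta)$ with $\hat v$ smooth, and therefore
\begin{equation}\label{U3}
\limsup_{\delta\to0}\|V\|_{C^2}\le C\sup|v_{yy}|_t.
\end{equation}

\subsection{The cost of exchanging two orbits}\label{cost}

Fix a model on $\R$, and let $S(t)=\int_0^tB$. A solution of \eqref{char} with $v=0$ is called a \emph{line}. Up to a constant in $q$, it is determined by $\zeta=(y(0),p)\in\R^{2d}$, and $y(t)=y(0)+S(t)p$. Put
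\[\|\zeta\|_t^2=|y(t)|_t^2+|p|_t^2,\qquad\langle y,y'\rangle_N=(S(N)-S(-N))^{-1}y\cdot y',\]
\[Q_N(\zeta)=\langle y(N),y(-N)\rangle_N.\]

Along a subsequence, every passage converges to a line. Let $i$ and $j$ label two lines obtained along the same sequence. By \eqref{U2},
\begin{equation}\label{lip}
|p_i-p_j|_t\le C|y_i(t)-y_j(t)|_t.
\end{equation}
Moreover, with $y_{ij}=y_j(N)-y_i(-N)$,
\begin{equation}\label{cN}
c_N(i,j):=q_i(-N)+\tfrac12\langle y_{ij},y_{ij}\rangle_N-q_j(N)\ge0.
\end{equation}
Indeed, consider the line from $y_i(-N)$ to $y_j(N)$ with initial value $q_i(-N)$. By the inverse function theorem, it is a limit of true orbits which start with the position and value of passage $i$ and end at the position of passage $j$. Now apply \eqref{comp}. Expanding the squares gives
\begin{equation}\label{cQ}
c_N(i,j)+c_N(j,i)=Q_N(\zeta_i-\zeta_j).
\end{equation}

Let $\mu$ be an ergodic measure on $\mathcal K$ which is not carried by a closed orbit. The linearized flow defines a bounded cocycle on
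\[E=\big(\ker(du-p\,dx)\cap\ker dH\big)/\R\dot z.\]
Write a vector of the contact plane at $z_0(t)$ as $(\xi,D^2W\xi+\xi')$, with $W$ as in Lemma \ref{unif}. It lies in $\ker dH$ exactly when $\xi'$ annihilates $\dot x_0$, and $\dot z_0$ corresponds to $\xi=\dot x_0$, $\xi'=0$. The vectors $\zeta$ thus parametrize the orbits of this cocycle over $z_0$. Since $|D^2W|\le C$, the norm $\|\zeta\|_t$ is uniformly comparable to $\omega(t)^{-1/2}$ times the quotient norm on $E$.

By the theorems of Oseledets and Birkhoff, for $\mu$-a.e.\ $z_0$ we have $\R^{2d}=E^a\oplus E^b$. Here $E^a$ is the sum of the Oseledets spaces with nonnegative exponent for $\|\cdot\|_t$, and $E^b$ is the sum of the others. There are also a constant $A=A(z_0)$ and arbitrarily large times $t$ with
\begin{equation}\label{angle}
\|\zeta^a\|_t+\|\zeta^b\|_t\le A\|\zeta\|_t\quad\text{for all }\zeta=\zeta^a+\zeta^b.
\end{equation}
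Define $Q(\zeta)=p^a\cdot y^b(t)-p^b\cdot y^a(t)$. This does not depend on $t$, and $|Q(\zeta)|\le\|\zeta^a\|_t\|\zeta^b\|_t$.

\begin{lemma}\label{green}
For $\mu$-a.e.\ $z_0$ and every $\zeta$, we have $\limsup_{N\to\infty}Q_N(\zeta)\le Q(\zeta)$.
\end{lemma}

\begin{proof}
We first show that $\limsup Q_N\le0$ on $E^a\cup E^b$. This part adapts Arnaud's argument on Green bundles \cite{Arn}. Let
\[P_N^+(t)=(S(t)-S(-N))^{-1},\qquad P_N^-(t)=-(S(N)-S(t))^{-1}.\]
These converge monotonically to solutions $P^\pm$ of $\dot P=-PBP$. Put $D_N=P_N^+-P_N^-$ and $D=P^+-P^-$, so that $0\le Dy\cdot y\le C|y|_t^2$. With $\pi_N=p-\frac12(P_N^++P_N^-)y$, direct computation gives
\[Q_N(\zeta)=\tfrac14D_Ny\cdot y-D_N^{-1}\pi_N\cdot\pi_N\quad\text{at every }t\in(-N,N).\]

Suppose that $\limsup Q_N(\zeta)=\theta>0$. Then $Dy\cdot y\ge4\theta$ for all $t$. Also, $D_N^{-1}\pi_N\cdot\pi_N$ is bounded along a subsequence, so $\lim\pi_N$ lies in the range of $D$. Hence $\zeta$ is the sum of two lines satisfying $p^\pm=P^\pm y^\pm$. The functions $f^\pm=Dy^\pm\cdot y^\pm$ satisfy
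\[\pm\dot f^\pm=BDy^\pm\cdot Dy^\pm\ge C^{-1}s(t)f^\pm,\]
where $s(t)$ is the least positive eigenvalue of $D(t)$ relative to $|\cdot|_t$, and $s=1$ if $D=0$.

The graphs of $P_N^\pm$ are the images of the vertical subspaces at times $\mp N$. So $s(t)$ is a positive, bounded, measurable function of $z_0(t)$, and its time average is positive. Therefore $f^-\to0$ as $t\to+\infty$. Since $\sqrt{f^+}+\sqrt{f^-}\ge2\sqrt\theta$, the function $f^+$ grows exponentially, and so does $|y(t)|_t$. Symmetrically, $|y(t)|_t$ grows exponentially as $t\to-\infty$. This is impossible for $\zeta\in E^a\cup E^b$.

For general $\zeta$, use $p=(S(N)-S(-N))^{-1}(y(N)-y(-N))$ to obtain
\[Q_N(\zeta)=Q_N(\zeta^a)+Q_N(\zeta^b)+Q(\zeta)+2\langle y^b(N),y^a(-N)\rangle_N.\]
By \eqref{U1}, the last term is at most $C\|\zeta^b\|_N\|\zeta^a\|_{-N}$ in absolute value, and this tends to zero.
\end{proof}

We call $z_0$ \emph{regular} if it is not closed and has the almost sure properties above. For such an orbit, \eqref{cN} and \eqref{cQ} give $Q(\zeta_i-\zeta_j)\ge0$ for limits of passages.

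\section{Selection of the returns}\label{ret}

\subsection{Returns with small cost}

\begin{proposition}\label{sel}
Let $z_0$ be regular and $R\ge2$. There is $\beta=\beta(R,d)>0$ such that, for all $\eta,\rho_0,R_0>0$, some $n$ has the following property. Let $\zeta_1,\dots,\zeta_n$ satisfy $\|\zeta_l\|_0\le R_0$ and $Q(\zeta_l-\zeta_{l'})\ge0$, and let at most $\beta n$ indices be marked. Then there are $t_*\in\R$, $\rho>0$ and $i<j$ such that, with
\[I=\{l:\ i\le l\le j,\ \|\zeta_l-\zeta_i\|_{t_*}\le R\rho\},\]
\begin{itemize}
\item[(1)] $\|\zeta_i-\zeta_j\|_{t_*}\le\rho$, and every other pair in $I$ is at distance more than $\rho/2$;
\item[(2)] no index in $I$ is marked, and $Q(\zeta_l-\zeta_{l'})\le\eta\rho^2$ for $l,l'\in I$;
\item[(3)] $\|\zeta\|_{t_*}\le R\rho$ implies $\|\zeta\|_0\le\rho_0$.
\end{itemize}
\end{proposition}

The proof averages over scales, as in the entropy methods of fractal geometry (see \cite{Hoc}). It uses a known identity for Gaussian channels \cite{PP}. Let $\mathsf X$ be a random vector with finitely many values. Given a positive definite form $\Sigma$, let $\mathsf Z$ be the sum of $\mathsf X$ and an independent centered Gaussian vector of covariance $\Sigma^{-1}$. Put $\mathsf C=\operatorname{Cov}(\mathsf X\,|\,\mathsf Z)$ and $\mathsf E(\Sigma)=\mathbb E\,\mathsf C$. Then
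\begin{equation}\label{mmse}
0\le\mathsf E(\Sigma)\le\Sigma^{-1},\qquad\frac d{d\eps}\Big|_{\eps=0}\mathsf E(\Sigma+\eps\Sigma')=-\mathbb E[\mathsf C\Sigma'\mathsf C].
\end{equation}
A proof is recalled in Appendix \ref{app}.

\begin{proof}[Proof of Proposition \ref{sel}]
Let $\mathsf X$ have law $\nu=\frac1n\sum\delta_{\zeta_l}$.

\medskip\noindent\textbf{Step 1. A monotonicity formula.}
Choose $\kappa>0$ so that $-\kappa$ exceeds all negative exponents. As $t\to+\infty$, the form $\Sigma_t^a=e^{2\kappa t}\|\zeta^a\|_t^2$ tends to infinity on $E^a$, and $\Sigma_t^b=e^{2\kappa t}\|\zeta^b\|_t^2$ tends to zero. For a large integer $K$, choose $t_1<\dots<t_K$ satisfying \eqref{angle}, with $\Sigma^a_{t_{k+1}}\ge e\Sigma^a_{t_k}$ and $\Sigma^b_{t_{k+1}}\le\Sigma^b_{t_k}$.

Take a piecewise smooth path $(\Sigma^a(\tau),\Sigma^b(\tau))$, with $\Sigma^a$ nondecreasing and $\Sigma^b$ nonincreasing, which contains the $K$ arcs
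\begin{equation}\label{arcs}
\tau\mapsto(e^\tau\Sigma^a_{t_k},\Sigma^b_{t_k}),\quad0\le\tau\le1.
\end{equation}
For $\Sigma=e^s(\Sigma^a+\Sigma^b)$, put
\[f=e^s\tr(\mathsf E\Sigma^a),\qquad g=e^s\tr(\mathsf E\dot\Sigma^a).\]
By \eqref{mmse}, $0\le f\le2d$, and $g$ is bounded in terms of the path alone. Differentiation gives
\[\partial_\tau f-\partial_sg=e^{2s}\,\mathbb E\tr(\mathsf C\Sigma^b\mathsf C\dot\Sigma^a)+e^{2s}\,\mathbb E\tr\big(\mathsf C(-\dot\Sigma^b)\mathsf C\Sigma^a\big).\]
Both terms are nonnegative. On the arcs \eqref{arcs}, the first equals $\mathbb E|\mathsf C^{ab}|^2$, where $|\mathsf C^{ab}|$ is the Hilbert-Schmidt norm, relative to $\Sigma$, of the off-diagonal block of $\mathsf C$.

Integrate along the path and average over $s\in[s_0,s_1]$. If $s_1-s_0$ is large, depending only on the path, the result is at most $2d+1$. So for some $s$ and some point of one of the arcs, say the $k$-th,
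\[\mathbb E|\mathsf C^{ab}|^2\le(2d+1)/K.\]
Fix this $\Sigma$, and set $t_*=t_k$ and $r=e^{-s/2-\kappa t_*}$. By \eqref{angle}, $r|\zeta|_\Sigma\le2A\|\zeta\|_{t_*}$. The form $\tilde Q=Q/r^2$ is off-diagonal, and its norm relative to $\Sigma$ is at most $1$. Let $\mathsf X'$ be a conditionally independent copy of $\mathsf X$ given $\mathsf Z$. Then
\begin{equation}\label{EQ}
\mathbb E\,\tilde Q(\mathsf X-\mathsf X')=2\,\mathbb E\tr(\tilde Q\mathsf C)\le CK^{-1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2. A large set with small cost.}
Given $\beta,\eta'>0$, we claim that for large $K$ there is a set $\mathcal G$ with $\nu(\mathcal G)\ge1-\beta$ such that
\begin{equation}\label{good}
\tilde Q(\zeta-\zeta')\le\eta'\quad\text{whenever }\zeta,\zeta'\in\mathcal G\text{ and }|\zeta-\zeta'|_\Sigma\le1.
\end{equation}
Work in the metric $\Sigma$, and partition $\R^{2d}$ into cubes of small diameter $\theta$. For a cube $\mathsf c$, let $\pi(\mathsf c)$ be the probability that $\mathsf Z$ lies in the unit ball about its center. Call $\mathsf c$ heavy if $\nu(\mathsf c)\ge\theta^{2d+1}\pi(\mathsf c)$. Since $\sum\pi(\mathsf c)\le C\theta^{-2d}$, the other cubes have total mass at most $C\theta$.

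Let $\phi$ be the standard Gaussian density. If $\mathsf c'$ is heavy and within distance $1$ of $\mathsf c$, then
\[\mathbb P(\mathsf X\in\mathsf c,\mathsf X'\in\mathsf c')=\int\frac{(\nu|_{\mathsf c}*\phi)(\nu|_{\mathsf c'}*\phi)}{\nu*\phi}\ge\frac{\nu(\mathsf c)\nu(\mathsf c')}{C\pi(\mathsf c')}\ge\frac{\theta^{2d+1}}C\nu(\mathsf c).\]
Here we restricted the integral to the unit ball about the center of $\mathsf c'$ and used Jensen's inequality.

Call $\mathsf c$ bad if $\tilde Q(\zeta-\zeta')>\eta'$ for some $\zeta\in\mathsf c$ and some $\zeta'$ in a heavy cube $\mathsf c'$ with $|\zeta-\zeta'|_\Sigma\le1$. For small $\theta$, we then have $\tilde Q\ge\eta'/2$ on $\mathsf c-\mathsf c'$. Since $\tilde Q(\mathsf X-\mathsf X')\ge0$, \eqref{EQ} bounds the mass of the bad cubes by $CK^{-1/2}/(\eta'\theta^{2d+1})$. Choose $\theta$ small and then $K$ large, and let $\mathcal G$ be the union of the heavy cubes which are not bad.

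\medskip\noindent\textbf{Step 3. Counting.}
We now use the norm $\|\cdot\|_{t_*}$. Partition $\R^{2d}$ into cubes of diameter $\rho_1=r/(8AR)$, and consider the pairs $i<j$ of consecutive visits of the sequence to the same cube. The ranges of $t_*$ and $r$ were fixed independently of the points. Hence there are at least $n/2$ such pairs if $n$ is large.

To each pair attach the set
\[I_0=\{l:\ i\le l\le j,\ \|\zeta_l-\zeta_i\|_{t_*}\le2R\rho_1\}.\]
An index belongs to at most $J=J(R,d)$ of these sets, namely at most two for each nearby cube. Set $\beta=1/(16J)$. At most $n/8$ of the sets contain an index which is marked or has $\zeta_l\notin\mathcal G$. At most $n/8$ have more than $8J$ elements. Fix a pair with neither defect. By \eqref{good}, $Q\le\eta'r^2$ on all differences indexed by its set $I_0$.

Start with this pair and $\rho=\rho_1$. If (1) fails, replace $(i,j)$ by an offending pair and $\rho$ by $\rho/2$, and repeat. The successive sets $I$ stay in $I_0$, because the radii $R\rho$ sum to at most $2R\rho_1$. Each step removes an element of $I_0$ from $[i,j]$. So the process stops with $\rho\ge2^{-8J}\rho_1$, and (2) holds for $\eta'=\eta\,(2^{-8J}/8AR)^2$. Finally, (3) holds if $s_0$ was chosen large in terms of $t_1,\dots,t_K$ and $\rho_0$.
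\end{proof}

\subsection{Flattening}

\begin{lemma}\label{flat}
Let $z_0$ be regular. Let finitely many lines $l\in I$ be limits of passages along one sequence, with $Q(\zeta_l-\zeta_{l'})\le\eta$. Fix $i\in I$ and a compact interval containing $t_*$. Then there is a model, satisfying \eqref{U1} and \eqref{U2} on this interval, in which line $i$ is zero and
\[|p_l|_t^2+|q_l(t)|\le C\eta\quad(l\in I)\]
on this interval. The norm $|\cdot|_{t_*}$ and the differences $y_l(t_*)-y_{l'}(t_*)$ are unchanged.
\end{lemma}

\begin{proof}
Send line $i$ to zero. By Lemma \ref{green}, \eqref{cN} and \eqref{cQ}, we have $0\le c_N\le2\eta$ on $I\times I$ for large $N$. Fix such an $N$, use the inner product $\langle\cdot,\cdot\rangle_N$, and write $y_l^\pm=y_l(\pm N)$. Then
\[\langle y_l^-,y_{l'}^+\rangle=c_N(l,i)+c_N(i,l')-c_N(l,l'),\]
which is at most $4\eta$ in absolute value. Apply John's ellipsoid theorem to a small neighborhood of the convex hull of the points $\pm y_l^+$. It gives a positive operator $G$ with
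\[\langle Gy_l^+,y_l^+\rangle+\langle G^{-1}y_l^-,y_l^-\rangle\le C\eta\quad(l\in I).\]

Let $\bar q$ solve $q_t+\frac12Bq_y\cdot q_y=0$ with $\bar q(-N,y)=\frac12\langle(G^{-1}-I)y,y\rangle$. The Hopf-Lax minimization is strictly convex up to time $N$. So $\bar q$ is a classical quadratic solution, and $\bar q(N,y)=\frac12\langle(I-G)y,y\rangle$. For $e_l(t)=q_l(t)-\bar q(t,y_l(t))$ we find
\[\dot e_l=\tfrac12B(p_l-\bar q_y)\cdot(p_l-\bar q_y)\ge0,\]
\[e_l(-N)=c_N(l,i)-\tfrac12\langle G^{-1}y_l^-,y_l^-\rangle,\qquad e_l(N)=\tfrac12\langle Gy_l^+,y_l^+\rangle-c_N(i,l).\]
Thus $|e_l|\le C\eta$ on $[-N,N]$.

The Hessian of $\bar q$ defines a new Riccati solution. Pass to its model, keeping $Y(t_*)$ unchanged. There the value of line $l$ is $e_l$ and its momentum is constant. The bound on the momentum follows from $\dot e_l=\frac12Bp_l\cdot p_l$ in the new model and \eqref{U1}.
\end{proof}

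\subsection{A chain of small jumps}

The next lemma replaces the linear algebra in Pugh's proof. The shortcut at the end is in the spirit of Hayashi \cite{Hay}.

\begin{lemma}\label{pugh}
Let $0<\sigma<1/8$, $m\ge d\sigma^{-4}$ and $0<b_0\le1$. Let $|\cdot|_0,\dots,|\cdot|_m$ be norms on $\R^d$ whose ratios are at most $\Lambda$. There is $R_1$, depending only on $\sigma,m,b_0,\Lambda$, with the following property. Let $(y_l)_{l\in I}$ be a finite ordered family with at least two members. Assume that, for $|\cdot|_0$, the first and last points lie in the unit ball and all other pairs are at distance at least $b_0$. Then there are $i<j$ in $I$, points $\hat y_0=y_j,\hat y_1,\dots,\hat y_m=y_i$ with $|\hat y_k|_0\le R_1$, and radii $r_k\in[1/R_1,R_1]$, such that for $1\le k\le m$
\[|\hat y_k-\hat y_{k-1}|_k\le4\sigma r_k,\qquad|\hat y_k-y_l|_k\ge r_k\quad(i<l<j).\]
\end{lemma}

\begin{proof}
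If the first and last points are within $\sigma b_0/\Lambda^2$, jump from the last to the first at $k=1$, and take $r_k=b_0/\Lambda$.

Otherwise, for $R\ge1$ let $\mu_k(R)$ be the least $|\cdot|_k$-distance between two of the points lying in $\{|y|_0\le R\}$. It is nonincreasing in $R$, with values in $[\sigma b_0/\Lambda^3,2\Lambda]$. By the pigeonhole principle, some bounded $R$ satisfies
\[\mu_k(R+10m\Lambda^2)\ge\mu_k(R)/2\quad\text{for all }k.\]
Write $\mu_k=\mu_k(R)$. Let $\xi_k$ be the difference of a pair realizing $\mu_k$, the earlier point minus the later one.

Let $\Pi$ be the orthogonal projection of $\R^m$ whose kernel is that of the map $\theta\mapsto\sum\theta_k\xi_k$. Since $\tr\Pi\le d$, some column $\theta$ of $\Pi$, say the $k_0$-th, has $|\theta|^2\le d/m$. Thus
\[\xi_{k_0}=\sum_k\theta_k\xi_k,\qquad|\theta_k|\le\sigma^2.\]
Write $\xi_{k_0}=y_{i_0}-y_{j_0}$ with $i_0<j_0$, and put $y'_k=y_{j_0}+\sum_{s\le k}\theta_s\xi_s$. These points satisfy $|y'_k|_0\le R+2m\Lambda^2$. So any $y_l$ with $|y_l|_0>R+10m\Lambda^2$ has $|y_l-y'_k|_k\ge2\mu_k$.

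Say that step $k$ is tied to $l$ if $|y'_k-y_l|_k\le\sigma\mu_k$. There is at most one such $l$. Step $1$ is tied to $j_0$, and step $m$ to $i_0<j_0$. Hence there are consecutive tied steps $a<b$, tied to indices $j>i$ respectively. Define
\[\hat y_k=y_j\ \ (k<a),\qquad\hat y_k=y'_k\ \ (a\le k<b),\qquad\hat y_k=y_i\ \ (k\ge b).\]
The conclusion holds with $r_a=\mu_a/4$, $r_b=\mu_b/2$, $r_k=\sigma\mu_k$ for $a<k<b$, and $r_k=\sigma b_0/\Lambda^3$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{pf1}

We may assume that $\mu$ is not carried by a closed orbit. Then $d\ge1$. Take $\mathcal K=\supp\mu$. The proof has four steps:
\begin{itemize}
\item in Step 1, we choose a long orbit segment whose returns are flat;
\item in Step 2, we close it by a small potential;
\item in Step 3, we build an approximate classical solution along its branches;
\item in Step 4, we glue this function to $u$ and absorb the error in the potential.
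\end{itemize}
Fix a small $\sigma>0$, and put $m=\lceil d\sigma^{-4}\rceil$ and $\mathcal W=[-1/\sigma,m+2+1/\sigma]$. We write $C_*$ for constants which may also depend on $\sigma$. Below, $R$ is chosen large and then $\eta$ small, both in terms of the constants $C_*$ only. The scale $\delta$ is sent to zero last.

\medskip\noindent\textbf{Step 1. The orbit segment.}
Take a small smooth disc in $M$, transverse to the projected flow at a point of $\mathcal K$, and identify it with a ball of $\R^d$. The measure $\mu$ induces a transverse measure $\hat\mu$ on it, which is preserved by first return maps. By the theorems of Birkhoff and Egorov, the forward time averages converge to $\mu$ uniformly on a set $\mathcal E$ with $\hat\mu(\mathcal E)>0$.

Choose a regular orbit $z_0$ such that $x_0(0)$ is a density point of $\mathcal E$, and such that the balls $B_\delta$ about it satisfy $\liminf\delta^{-d}\hat\mu(B_\delta)>0$. Almost every point of $\mathcal E$ will do. For each $\vartheta\in(0,1)$, the last property gives a sequence $\delta\to0$ with $\hat\mu(B_{(1-\vartheta)\delta})\ge(1-\vartheta)^{d+1}\hat\mu(B_\delta)$. Let $\beta$ be given by Proposition \ref{sel}. For a small fixed $\vartheta$, we obtain a sequence along which
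\[\hat\mu(\mathcal E\cap B_{(1-\vartheta)\delta})\ge(1-\beta)\hat\mu(B_\delta).\]

Mark the visits to $B_\delta$ which are not in $\mathcal E\cap B_{(1-\vartheta)\delta}$. By invariance, for each $n$ there is an orbit in $\mathcal K$ with $n$ consecutive visits, at most $\beta n$ of them marked. Along a subsequence, the marked indices are fixed and the $n$ passages converge to lines $\zeta_1,\dots,\zeta_n$. These lie in a ball whose radius $R_0$ does not depend on $n$.

The position at which a passage crosses the disc, divided by $\delta$, converges to a fixed linear function of its limit $\zeta$. Choose $\rho_0$ so that this function has norm at most $\vartheta/2$ on $\{\|\zeta\|_0\le\rho_0\}$. Now take $n$, $t_*$, $\rho$, $i$, $j$ and $I$ from Proposition \ref{sel}. Replace $\delta$ by $\rho\delta$ in \eqref{resc}, apply Lemma \ref{flat} on $t_*+\mathcal W$, and shift time so that $t_*=0$. Write $y_l$ for the position of line $l$ at this time. For small $\delta$, the following hold on $\mathcal W$:
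\begin{itemize}
\item[(a)] for $l\in I$, passage $l$ is within $C_*\sqrt\eta$ of the constant jet $(y_l,0,0)$, in the $C^1$ norm;
\item[(b)] no other part of the orbit between passages $i$ and $j$ enters $\{|y|_0\le R/C_*\}$.
\end{itemize}
To see (b), suppose that such a part exists along a subsequence. It is a passage. By \eqref{lip} and \eqref{U1}, for a suitable $C_*$ its limit satisfies $\|\zeta-\zeta_i\|_{t_*}<R\rho$ in the original model. Since $i$ is unmarked, Proposition \ref{sel}(3) shows that this passage crosses the disc inside $B_\delta$. So it is one of the visits between $i$ and $j$, and its index is in $I$. This is a contradiction.

By Proposition \ref{sel}(1) and \eqref{lip}, Lemma \ref{pugh} applies to $(y_l)_{l\in I}$ with $b_0=1/C$ and $\Lambda\le C_*$. From now on, $i<j$ denotes the pair given by that lemma. We call the passages $l\in I$ with $i<l<j$ \emph{intermediate}.

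\medskip\noindent\textbf{Step 2. Closing the orbit.}
Fix $0\le\chi\in C_c^\infty(0,1)$ with integral $1$, and let $\chi_k(t)=\chi(t-k)$. Fix a smooth cutoff $\psi$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and let $\psi_k(y)=\psi(|y-\hat y_k|_k/r_k)$. For $t\in[k,k+1]$ and $1\le k\le m$, define
\[p^*=\chi_k\Big(\int\chi_kB\Big)^{-1}(\hat y_k-\hat y_{k-1}),\qquad\gamma^*(t)=\hat y_{k-1}+\int_k^tBp^*,\]
\[q^*=\psi_k(y)\,p^*\cdot(y-\gamma^*),\qquad v^*=-q^*_t-\tfrac12Bq^*_y\cdot q^*_y.\]
Outside $[1,m+1]$, extend $\gamma^*$ by constants and the other functions by zero. By \eqref{U1}, $|\gamma^*-\hat y_k|_k\le C\sigma r_k\le r_k/8$. Hence $(\gamma^*,0,p^*)$ solves \eqref{char} with potential $v^*$, and it runs from $(y_j,0,0)$ to $(y_i,0,0)$. Moreover,
\begin{equation}\label{small}
|q^*_{yy}|_t+|v^*_{yy}|_t\le C\sigma,
\end{equation}
and the $y$-derivatives of $q^*$, $q^*_t$ and $v^*$ of order at most four are bounded by $C_*$.

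To make the connection exact, introduce $\theta=(\theta_0,\theta_1,\theta_2)\in\R\times\R^d\times\R^d$ and
\[v=v^*+\psi_m(y)\big[\chi_{m+1}\theta_0+(\chi_{m+1}\theta_1+\dot\chi_{m+1}\theta_2)\cdot(y-y_i)\big].\]
Smooth the finitely many terms of $v$, with error less than $\sqrt\eta$, and let $V_1$ be the corresponding potential on $M$. Follow the orbit of $H+V_1$ which agrees with passage $j$ for $t\le0$. By (a) and \eqref{char}, for small $\delta$ its jet at $t=m+2$ differs from that of passage $i$ by
\[\mathsf L\theta+O\big(C_*(\sqrt\eta+|\theta|^2)\big).\]
The linear map $\mathsf L$ is block triangular, with diagonal blocks $-1$, $-I$ and $-\int\chi_{m+1}B$. So $|\mathsf L^{-1}|\le C_*$. For small $\eta$, Brouwer's theorem gives $|\theta|\le C_*\sqrt\eta$ for which the difference vanishes. We call the resulting orbit the \emph{connection}. By \eqref{small} and \eqref{U3}, $\|V_1\|_{C^2}\le C\sigma$.

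By (a), (b) and Lemma \ref{pugh}, the original orbit avoids $\supp V_1$ between passages $i$ and $j$. Together with the connection, it forms a periodic orbit $\Gamma$ in $\{H+V_1=0\}$, whose projection is embedded. Return times to $B_\delta$ tend to infinity, visit $i$ lies in $\mathcal E$, and the modification takes bounded time. Hence $\mu_\Gamma\to\mu$ as $\delta\to0$. Since $\Gamma$ lies within $O(\delta)$ of $\supp\mu$, we have $\Gamma\to\mu$.

\medskip\noindent\textbf{Step 3. An approximate classical solution.}
We refer to the connection and the intermediate passages as \emph{branches}. On $\mathcal W$, their positions $\gamma(t)$ are at mutual distance at least $1/C_*$. The value and momentum of each branch differ from $(q^*,q^*_y)(t,\gamma(t))$ by at most $C_*\sqrt\eta$ in $C^1(\mathcal W)$.

For each branch, take the affine function of $y$ having these differences as its value and gradient at $\gamma(t)$. Multiply it by a bump function of radius $1/C_*$ about $\gamma(t)$, and add all these corrections to $q^*$. Call the result $q$, and let $w_1$ be the corresponding $C^1$ function on a tube in $M$. Since $du=p\,dx$ along $\Gamma$, the jet $j^1w_1$ coincides with $\Gamma$ along every branch.

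The residual $\mathcal R=F_\delta(t,y,q,q_t,q_y)+v$ therefore vanishes on the branches. So does $\mathcal R_y$, by the characteristic equation for $p$. For small $\eta$ and $\delta$, \eqref{lim} and the definition of $v^*$ give $|\mathcal R_{yy}|_t\le\sigma$ and $|q_{yy}|_t\le1$ on any fixed bounded set. Thus
\begin{equation}\label{res}
\mathcal R\le\sigma\mathsf d^2,\qquad\mathsf d(t,y):=\min_{\text{branches}}|y-\gamma(t)|_t.
\end{equation}

\medskip\noindent\textbf{Step 4. Gluing.}
Choose $R_2\le C_*$ such that, for $|y|_0\ge R_2$ and $t\in\mathcal W$, the functions $q^*$ and $v$ vanish and $|y|_t\ge2+2|\gamma(t)|_t$, where $\gamma$ is the connection. Let $\varphi=\varphi_1(t)\varphi_2(y)$, with cutoffs as follows:
\begin{itemize}
\item $\varphi_1=1$ on $[0,m+2]$, its support lies in the interior of $\mathcal W$, and $|\dot\varphi_1|\le2\sigma$;
\item $\varphi_2=1$ for $|y|_0\le R_2$, and $|y|_t|D\varphi_2|_t\le\sigma$ for $t\in\mathcal W$.
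\end{itemize}
Taking for $\varphi_2$ a slowly varying function of $\log|y|_0$, we can keep its support in $\{|y|_0\le C_*\}$.

Now fix $R$ so large that, by (b), the part of $\Gamma$ nearest to any point of $\supp\varphi$ is a branch. The branches are uniformly transverse to the slices $\{t=\mathrm{const}\}$. So for small $\delta$,
\[\delta^2\omega\,\mathsf d^2\le Cd_\Gamma^2\quad\text{on }\supp\varphi.\]

We claim that $|u^\delta-q|\le C\mathsf d^2$ where $0<\varphi<1$. If the nearest branch is calibrated by $u$ at that time, this follows from \eqref{U2} and $|q_{yy}|_t\le1$. Otherwise it is the connection and $0<t<m+2$, so that $|y|_0\ge R_2$. Then $\mathsf d\ge|y|_t/2\ge1$ and $|q|\le1$. The claim follows from \eqref{U2} for the passage converging to the zero line.

Put $g=u-w_1$ and $w=u-\varphi^2g$, extended by $u$ outside $\supp\varphi$. We apply Lemma \ref{glue} where $0<\varphi<1$. By the claim, $|g|\le Cd_\Gamma^2$ there. In the rescaled variables, $X=\partial_t+Bq_y\cdot\partial_y+o(1)$. Where $D\varphi_2\ne0$, we have $|q_y|_t\le C_*\sqrt\eta$ and $\mathsf d\le2|y|_t$. For small $\eta$ and $\delta$, this gives
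\[|X\varphi|\le3\sigma,\qquad|g|(1+|D\varphi|^2)\le C\mathsf d^2|D\varphi_2|_t^2+o(1)\le C\sigma.\]
Combining this with \eqref{res}, and noting that $\varphi=1$ on $\supp V_1$, we conclude that
\[H(j^1w)+V_1\le C\sigma d_\Gamma^2\quad\text{a.e.\ on }M.\]

Let $V=V_1-C\sigma\Delta_\Gamma$. Then $w$ is a subsolution of $H+V=0$. The orbit $\Gamma$ is still an orbit of $H+V$, and $w$ calibrates it. Finally, $\|V\|_{C^2}\le C\sigma$ and $\|w-u\|_\infty=O(\delta^2)$. Letting $\sigma\to0$, with $\delta$ small for each $\sigma$, proves Theorem \ref{T1}.\qed

\begin{remark}\label{loc}
The proof uses $H$ and $u$ only over a neighborhood of the projection of $\supp\mu$ to $M\times\R$. So it applies on such a neighborhood when $\mu$ has compact support, without compactness of $M$ or (LIP). If $H$ is smooth, the potentials can be taken smooth. If $u$ is semiconcave, then $Du$ is continuous at the points of $x_0$, so $Dg\to0$ uniformly on $\supp\varphi$. In that case $\|Dw_k-Du\|_\infty\to0$.
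\end{remark}

\section{Generic structure and large time behavior}\label{gen}

\subsection{Persistence of calibrated closed orbits}

For classical Lagrangians, a statement like the following one is due to Contreras-Iturriaga \cite{CoIt}. In the contact case, subtracting a squared distance does not by itself give hyperbolicity.

\begin{lemma}\label{pers}
Let $H$ be the sum of a $C^3$ Hamiltonian and a $C^2$ potential, and let $\Gamma$ be a closed orbit calibrated by $w$. Every neighborhood of $0$ in $C^2(M)\times\R$ contains a nonempty open set of pairs $(V,a)$ for which $H+V+au$ has a hyperbolic closed orbit $\Gamma'$ calibrated by a subsolution $w'$, with $(w',\mu_{\Gamma'},\Gamma')$ as close as we wish to $(w,\mu_\Gamma,\Gamma)$. If $\int H_u\,d\mu_\Gamma\ne0$, the same holds in $C^2(M)\times\{0\}$.
\end{lemma}

\begin{proof}
Assume first that $\Gamma$ has least period $T>0$. The constructions of Section \ref{blow} apply on the cyclic cover of a tubular neighborhood, with the image of $\iota(t)$ chosen periodic. We use the unscaled coordinates $(t,y)$ given by $\Psi$.

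The Riccati solution corresponding to $P^+$ is the limit of those which are vertical at time $-N$, so it descends to the tubular neighborhood. It gives a $C^1$ function $\hat W$, quadratic in $y$, whose jet along the curve is $\Gamma$. The function $H(j^1\hat W)$ is $C^2$ in $y$ and vanishes to second order on the curve. Such a function exists for each Hamiltonian below.

\medskip\noindent\textbf{Step 1. Hyperbolicity.}
Let $H_1=H-\eps\Delta_\Gamma+a(u-W_\Gamma)$, with $|a|$ much smaller than $\eps$. Then $\Gamma$ is an orbit of $H_1$, and $H_1(j^1w)\le-\frac\eps2d_\Gamma^2$. Choose $a$ so that $\omega(T)\ne1$ for $H_1$, taking $a=0$ if this already holds for $H$.

Let $\hat W$ be associated with $H_1$, and let $\mathsf A=\mathsf h_{pp}/\omega$, which is $C^1$ in $t$. Replace $\hat W$ by $\hat W+\frac s2\mathsf A^{-1}y\cdot y$. This changes the $y$-Hessian of $H_1(j^1\hat W)$ on the curve by $O(s)$. Cancel this change by a potential quadratic in $y$.

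The new Hessian defines an invariant Lagrangian subspace of $E$, and the $d$ Floquet multipliers on it have been multiplied by $e^{sT}$. The flow multiplies the symplectic form on $E$ by $\omega(T)$. So the other $d$ multipliers on $E$ are $\omega(T)$ divided by these. The two remaining nontrivial multipliers, which correspond to $dH_1$ and to the contact form, equal $\omega(T)$. Hence no nontrivial multiplier has modulus one for small $s\ne0$.

This property survives smoothing the coefficients of the quadratic potential. After a cutoff close to the curve, the potential has $C^2$ norm $O(s)$. For small $s$ we obtain $H_2$, for which $\Gamma$ is hyperbolic and $w$ is a subsolution.

\medskip\noindent\textbf{Step 2. Persistence of the calibration.}
Let $\hat W$ be associated with $H_2$. Put $H_3=H_2-\eps'\Delta_\Gamma$, with $\eps'$ so small that $\Gamma$ remains hyperbolic. Glue $\hat W$ to $w$ by Lemma \ref{glue}, using a cutoff $\varphi(|y|)$ which equals $1$ near $0$, has small support, and has $|y||D\varphi|$ small. Here $g=O(|y|^2)$ and $X\varphi=O(|y||D\varphi|)$. We get a function $w_3$ close to $w$, equal to $\hat W$ near the curve, with
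\[H_3(j^1w_3)\le-\tfrac{\eps'}2d_\Gamma^2.\]
Near the curve, the $y$-Hessian of the left side is negative definite.

For a small perturbation $H'=H_3+V+au$, let $\Gamma'$ be the continuation of $\Gamma$. It lies in $\{H'=0\}$, because $\dot H'=-H'_uH'$ and $\int H'_u\,d\mu_{\Gamma'}\ne0$. Add to $w_3$ the affine function of $y$ which gives it the jets of $\Gamma'$, multiplied by a fixed cutoff. Call the result $w'$. The coefficients of this correction are $C^1$-small in $t$. So on a fixed thin tube, $H'(j^1w')$ is concave in $y$. It vanishes there to first order along $\Gamma'$, and hence is nonpositive. Outside the tube it is negative by continuity.

If $\Gamma$ is an equilibrium, apply the same argument on $M\times\mathbb S^1$ to $H+p_\theta+\frac12p_\theta^2$ and the periodic orbit $\Gamma\times\mathbb S^1$ with $p_\theta=0$. All objects can be chosen independent of $\theta\in\mathbb S^1$.
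\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The triples consisting of a continuous function on $M$, a probability measure on $T^*M\times\R$ and a compact subset of $T^*M\times\R$ form a separable metric space. Let $(U_n)$ be a countable base for it. Let $O_n$ be the interior of the set of parameters for which $(w,\mu_\Gamma,\Gamma)\in U_n$ for some hyperbolic closed orbit $\Gamma$ calibrated by a subsolution $w$. The complement of $\bigcup_n\partial O_n$ is residual. Fix a parameter in it.

If $\mu\in\mathfrak M_w$ is ergodic and $(w,\mu,\supp\mu)\in U_n$, then the parameter lies in $\overline{O_n}$, by Theorem \ref{T1} and Lemma \ref{pers}. Hence it lies in $O_n$. This proves (1), since the supports of the ergodic measures are dense in $\mathcal M_w$.

In (2), we have $T_t^-w_k\to w$ for large $k$. By \eqref{fix}, $w=w_k$ on the projection of $\Gamma_k$, so $w$ calibrates $\Gamma_k$.

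The argument works with $a=0$ on any open set of potentials for which all calibrated closed orbits satisfy $\int H_u\,d\mu_\Gamma\ne0$. This gives the last assertion.\qed

\subsection{Proof of Theorem \ref{T3}}

Let $V\in\mathcal U$, and let $\psi$ be a smooth strict subsolution. Along a closed orbit calibrated by $w$, the function $f=w-\psi$ satisfies $\dot f+\lambda f>0$. Thus $f\exp(\int_0^t\lambda)$ is strictly increasing, which forces $\int\lambda\,d\mu_\Gamma\ne0$. So the proof of Theorem \ref{T2} applies on $\mathcal U$ with $a=0$. By \cite[Theorem 3]{NW}, $u_{\max}$ attracts a neighborhood of itself under $T_t^-$. By the symmetry in \cite[Proposition 2.4]{NW}, so does $u^+_{\min}$ under $T_t^+$. This proves (1). It also shows that the infimum in (2) equals
\[\ell=\min\Big\{\int\lambda\,d\mu:\ \mu\in\mathfrak M_{u_{\max}}\Big\}.\]

For smooth data, the convergence rate is $\ell$ by \cite[Theorem C]{JYZ2}. We give the argument for $C^2$ potentials. Let $f_t=u_{\max}-T_t^-\varphi>0$. Along an orbit in $\mathcal I_{u_{\max}}$,
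\[f_t(x(t))\ge f_0(x(0))\exp\Big(-\int_0^t\lambda(x(s))\,ds\Big).\]
A generic orbit of an ergodic measure realizing $\ell$ gives $\liminf t^{-1}\log\|f_t\|_\infty\ge-\ell$.

Conversely, let $\eps>0$. For some large $T$, every curve calibrated by $u_{\max}$ on $[0,T]$ has $\int_0^T\lambda>(\ell-\eps)T$. Indeed, limits of the time averages along such curves are Mather measures. As $t\to\infty$, the minimizers of $T_T^-(T_t^-\varphi)$ accumulate uniformly on such curves, because $T_t^-\varphi\to u_{\max}$. Along a minimizer $\gamma$,
\[f_{t+T}(\gamma(T))\le f_t(\gamma(0))\exp\Big(-\int_0^T\lambda(\gamma(s))\,ds\Big).\]
Hence $\|f_{t+T}\|_\infty\le e^{-(\ell-2\eps)T}\|f_t\|_\infty$ for large $t$, and (2) follows.\qed

\subsection{On Example \ref{ex}}

For $V=0$ and small $s>0$, the function $-se^{-f}$ is a strict subsolution. So small potentials belong to $\mathcal U$. The manifold $\{u=0,\,p=0\}$ is invariant and carries the flow of $X$, along which $\int_0^t\lambda=\lambda_*t+O(1)$. It is therefore normally attracting when $\lambda_*$ is large in terms of $X$.

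By \cite{HPS}, it persists for small $V$ as a $C^1$ graph. Along the flow, the Hamiltonian and the contact form are multiplied by $\exp(-\int_0^t\lambda)$. In backward time this factor grows faster than any tangent vector of the graph. So both vanish on the graph, which is thus the $1$-jet of a $C^2$ solution. Comparison along its backward orbits shows that this solution lies above every subsolution, so it is $u_{\max}$. The projected vector field is $C^1$-close to $X$. By structural stability, it is transitive Anosov and its periodic orbits are dense.

\section{Closed null geodesics on Cauchy horizons}\label{hor}

We prove Theorem \ref{T4}, using the following standard facts \cite[Chapter 14]{ON}. The domain of dependence $D(S)$ is open. The future Cauchy horizon equals $\overline{D^+(S)}\setminus D^+(S)$, and is a closed achronal Lipschitz hypersurface. Each of its points is the endpoint of a past inextendible null generator. For compact $Z\subset D^+(S)$, the set $J^-(Z)\cap J^+(S)$ lies in a compact subset of $D^+(S)$.

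\medskip\noindent\textbf{Step 1. The horizon as a solution.}
Flowing $S$ along a complete future timelike vector field gives coordinates $(x,\tau)\in S\times\R$. The horizon is a graph $\tau=u(x)>0$ over an open subset of $S$, over which $D^+(S)=\{0\le\tau<u\}$. Let
\[H(x,\tau,p)=\tfrac12\mathbf g^{-1}(d\tau-p,d\tau-p),\]
and keep the notation $H_u$ for $\partial H/\partial\tau$. Since $\partial_\tau$ is timelike, $H_{pp}>0$. The orbits in $\{H=0\}$ project to the future directed null geodesics, up to parametrization, and none is an equilibrium. Adding a function $V(x,\tau)$ to $H$ amounts to adding $2V\partial_\tau\otimes\partial_\tau$ to $\mathbf g^{-1}$.

Achronality says that $u$ is a subsolution, and the generators are calibrated by it. Every point of the graph ends a generator, so the upper estimate in the proof of Lemma \ref{quad} shows that $u$ is locally semiconcave. The $\alpha$-limit set of the imprisoned generator carries an ergodic $\mu\in\mathfrak M_u$ with compact support. Let $K\subset S$ be the projection of $\supp\mu$.

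\medskip\noindent\textbf{Step 2. A weight function.}
Every ergodic measure $\mu'$ on $\supp\mu$ has $\int H_u\,d\mu'\ge0$. Otherwise, take a generic orbit of $\mu'$ and solve $\dot\tau=L(x,\tau,\dot x)$ backward along its projection, starting slightly below $u$. The difference $f=u-\tau$ satisfies $\dot f=-H_uf+O(f^2)$, so it stays small. The curve $(x,\tau)$ is causal, because $L\ge\langle p,\dot x\rangle$ whenever $H\le0$. It is past inextendible, starts in $D^+(S)$ and misses $S$, which is absurd.

Fix a small $a>0$. For large $T$, all time averages of $H_u$ over $[0,T]$ on $\supp\mu$ exceed $-a/2$. Thus
\[\ell=\frac1T\int_0^T(T-t)H_u(z(t))\,dt\quad\text{satisfies}\quad\dot\ell+H_u>-a/2.\]
Extend $H_p$ and $H_u$ from $K$ to a Lipschitz vector field and a Lipschitz function. The same formula then defines a Lipschitz function near $K$, satisfying the same inequality. Mollifying and exponentiating it, we get a smooth $\psi>0$ with
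\begin{equation}\label{psi}
\langle D\psi,H_p\rangle+(H_u+a)\psi>0\quad\text{on }\supp\mu.
\end{equation}

\medskip\noindent\textbf{Step 3. The new metric.}
Take $V_k$, $w_k$ and $\Gamma_k$ from Theorem \ref{T1} and Remark \ref{loc}. By Lemma \ref{whit}, for a constant $C$ independent of $k$ and $a$,
\[U_k:=V_k+a(\tau-W_{\Gamma_k}-C\Delta_{\Gamma_k})\le V_k+a(\tau-w_k-d_{\Gamma_k}^2).\]
Fix a cutoff $0\le\chi\le1$, equal to $1$ near the graph of $u|_K$ and supported in a small compact neighborhood of it in $I^+(S)$. Let $\mathbf g_k$ be the metric corresponding to $H_k=H+\chi U_k$.

Then $\|\mathbf g_k-\mathbf g\|_{C^2}\le Ca+o(1)$, and $\Gamma_k$ gives a closed null geodesic of $\mathbf g_k$. The surface $S$ remains acausal. Indeed, a causal curve returning to $S$ would, after its last visit to $\supp\chi$, be a $\mathbf g$-causal curve from $I^+(S)$ to $S$.

\medskip\noindent\textbf{Step 4. The closed geodesic lies on the new horizon.}
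By semiconcavity and Remark \ref{loc}, $j^1w_k(x)$ is close to $\supp\mu$ when $x$ is close to $K$ and $k$ is large. So \eqref{psi} gives small $r,\kappa>0$, independent of $k$, such that
\[H_k\big(j^1(w_k-s\psi)\big)\le-\kappa(s+d_{\Gamma_k}^2)\quad\text{a.e.\ on }\{d(x,K)<r\},\quad0<s<r.\]
Regard $s=(w_k(x)-\tau)/\psi(x)$ as a function on spacetime, and let $\Omega=\{d(x,K)<r,\ 0<s<r\}$. The inequality says that $ds$ is timelike on $\Omega$, with a quantitative bound. Along past directed $\mathbf g_k$-causal curves in $\Omega$, the function $s$ therefore increases at a rate at least $\kappa'(s+d_{\Gamma_k}^2)$ with respect to a Riemannian arc length. This holds along every such curve, since the bound passes to Clarke gradients by convexity.

Consider a past inextendible $\mathbf g_k$-causal curve starting slightly below the closed geodesic. It must leave $\Omega$, either through $\{s=r\}$ or after crossing $\{r/2\le d(x,K)\le r\}$. In both cases, $s$ has a positive lower bound at the exit point, independent of the curve and of $k$. For large $k$, the exit point thus lies in a fixed compact subset $Z$ of the domain $D^+(S)$ of $\mathbf g$.

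On $\supp\chi$, near $J^-(Z)\cap J^+(S)$, the difference $\tau-u$ is bounded above by a negative constant. So $U_k<0$ there for large $k$, and the light cones of $\mathbf g_k$ lie inside those of $\mathbf g$. From its exit point on, the curve is therefore $\mathbf g$-causal, and it reaches $S$.

We have shown that the points slightly below the closed geodesic belong to the domain $D^+(S)$ of $\mathbf g_k$. The geodesic itself does not, being a closed causal curve which misses $S$. Hence it lies on the future Cauchy horizon of $\mathbf g_k$. Since $a$ was arbitrary, Theorem \ref{T4} follows.\qed

\appendix
\section{Auxiliary results}\label{app}

\subsection{Proof of Lemma \ref{quad}}

Extend $\xi$ by parallel transport, and let $\gamma_\xi(t)=\exp_{x(t)}((1-|t|)\xi(t))$. Solve $\dot\tau=L(\gamma_\xi,\tau,\dot\gamma_\xi)$ forward from $\tau(-1)=u(-1)$ and backward from $\tau(1)=u(1)$. Denote the values at $t=0$ by $\tau^+(\xi)$ and $\tau^-(\xi)$. By \eqref{comp},
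\[\tau^-(\xi)\le w(\exp_{x(0)}\xi)\le\tau^+(\xi).\]
The functions $\tau^\pm$ are $C^2$ near $0$, with uniform bounds, and $\tau^\pm(0)=u(0)$. Let primes denote derivatives in $\xi$ at $0$. Since $p=L_{\dot x}$ and $\dot p=L_x+L_up$, the function $\tau'-\langle p,\gamma'\rangle$ solves $\dot f=L_uf$. It vanishes at the initial time, so $D\tau^\pm(0)=p(0)$.

\subsection{Proof of Lemma \ref{glue}}

Let $\Phi(s)=H(j^1(w_1+sg))$ for constant $s\in[0,1]$. Then $\Phi(1)\le0$, and $\Phi''\ge2\kappa|Dg|^2-Cg^2$ for some $\kappa>0$. At $s=1-\varphi^2$ this gives
\[\Phi(s)\le\varphi^2\Phi(0)-\kappa s\varphi^2|Dg|^2+Cg^2.\]
Since $Dw=Dw_1+sDg-2\varphi gD\varphi$, Taylor's formula gives
\[H(j^1w)\le\Phi(s)+2|g||X\varphi|+C\varphi|g||D\varphi|\big(s|Dg|+|g|+|g||D\varphi|\big).\]
The term containing $|Dg|$ is at most $\kappa s\varphi^2|Dg|^2+Cg^2|D\varphi|^2$.

\subsection{Proof of Lemma \ref{whit}}

The projection of $\Gamma$ is a $C^2$ submanifold. So $d_\Gamma^2$ is $C^2$, with Hessian of norm at most $3$, on a sufficiently thin tube $\{d_\Gamma<2r\}$. Off the projection, a multiple of the square of Whitney's regularized distance \cite[Chapter VI]{St} lies between $d_\Gamma^2$ and $C(M)d_\Gamma^2$, and has $C^2$ norm at most $C(M)$. Join the two by a cutoff on $\{r<d_\Gamma<2r\}$. Their values and gradients differ there by $O(r^2)$ and $O(r)$. So the resulting $C^2$ bound does not depend on $r$. This proves (1).

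For (2), Lemma \ref{quad} and Whitney's theorem extend the jets of $\Gamma$ to a function with $C^{1,1}$ norm at most $C$, smooth off the projection. Near the projection, use instead the $C^2$ function $\Psi(t,y)\mapsto u(t)+\langle p(t),\iota(t)y\rangle$, or an affine function in normal coordinates for an equilibrium. Along the curve, its Hessian vanishes on pairs of vectors tangent to the slices. It maps $\dot x$ to the covariant derivative of $p$, which has norm at most $C|\dot x|$. So it is bounded by $C$, and the two functions can be joined as before.

\subsection{Proof of (\ref{mmse})}

The upper bound holds because $\mathsf Z$ is an estimator of $\mathsf X$ with error covariance $\Sigma^{-1}$. Since $\mathsf X$ has finitely many values, $\mathsf E$ is smooth in $\Sigma$. By linearity it suffices to treat $\Sigma'>0$.

An observation with inverse covariance $\Sigma+\eps\Sigma'$ is equivalent to two independent observations with inverse covariances $\Sigma$ and $\eps\Sigma'$. Condition on the first. By Bayes' formula, the second moves the conditional mean of $\mathsf X$ by $\sqrt\eps\,\mathsf C(\Sigma')^{1/2}\mathsf N+O(\eps)$ in $L^2$, where $\mathsf N$ is an independent standard Gaussian vector. By the law of total covariance, $\mathsf E$ decreases by $\eps\,\mathbb E[\mathsf C\Sigma'\mathsf C]+o(\eps)$.

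\end{document}
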